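# A short proof that quantitative convex semilattices present the Hausdorff–Kantorovich monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mio and Vignudelli proved that finitely generated convex sets of distributions, with the Hausdorff–Kantorovich distance, form a monad on metric spaces, and that its algebras are exactly the quantitative convex semilattices. We prove both assertions by one short argument. The distances $[0,\infty]$ form a convex semilattice, and so do the couplings between convex sets. The marginals and the cost of a coupling are homomorphisms, which reduces the main estimate to a check on single pairs of points. The argument takes about a page. We also give short proofs of the set-level presentation and of the metric axioms, which the original proof takes as known.

## 1. The theorem

### Convex sets of distributions

Let $DX$ be the set of finitely supported probability distributions on a set $X$. Write $\delta_x$ for the point mass at $x$, $Df$ for push-forward along $f$, and $\Delta+_p\Theta=p\Delta+(1-p)\Theta$.

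Let $CX$ be the set of convex hulls $\operatorname{conv}F$ of finite nonempty sets $F\subseteq DX$. The monad $(C,\eta,\mu)$ on sets is given by

$$
Cf(S)=\{Df(\Delta):\Delta\in S\},\qquad \eta(x)=\{\delta_x\},\qquad \mu(\mathcal S)=\bigcup_{\Phi\in\mathcal S}\operatorname{wms}(\Phi),
$$

where $\operatorname{wms}(\Phi)=\{\sum_{S\in\operatorname{supp}\Phi}\Phi(S)\,\Delta_S:\Delta_S\in S\}$ is the weighted Minkowski sum.

### The distance

Let $\mathbf{Met}$ be the category of metric spaces and nonexpansive maps. Distances may be taken in $[0,1]$, in $[0,\infty)$ or in $[0,\infty]$. The proof covers all three conventions. As usual, distinct points have positive distance.

For a metric space $(X,d)$ and $\omega\in D(X\times X)$, let $\omega_1,\omega_2$ be the marginals of $\omega$. The *cost* of $\omega$ is $\langle\omega,d\rangle=\sum_{(x,y)\in\operatorname{supp}\omega}\omega(x,y)\,d(x,y)$. The Kantorovich distance on $DX$ and the Hausdorff–Kantorovich distance on $CX$ are

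$$
K(\Delta,\Theta)=\inf\{\langle\omega,d\rangle:\omega_1=\Delta,\ \omega_2=\Theta\},
$$

$$
\hat d(S,T)=\max\Big\{\sup_{\Delta\in S}\inf_{\Theta\in T}K(\Delta,\Theta),\ \sup_{\Theta\in T}\inf_{\Delta\in S}K(\Delta,\Theta)\Big\}.
$$

Put $\hat C(X,d)=(CX,\hat d)$. It is standard that $\hat d$ is a metric (see Appendix B).

### The algebras

A *convex algebra* is a set with binary operations $+_p$, for $0<p<1$, satisfying

$$
x+_px=x,\qquad x+_py=y+_{1-p}x,\qquad (x+_qy)+_pz=x+_{pq}\big(y+_{p(1-q)/(1-pq)}z\big).
$$

A *convex semilattice* also has an associative, commutative and idempotent operation $\oplus$ satisfying

$$
x+_p(y\oplus z)=(x+_py)\oplus(x+_pz).\tag{D}
$$

A *quantitative convex semilattice* is a convex semilattice with a metric $d$, such that the operations are nonexpansive for the maximum metric on pairs, and such that $d(a,b)\le\varepsilon$ and $d(a',b')\le\varepsilon'$ imply

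$$
d(a\oplus a',\,b\oplus b')\le\max(\varepsilon,\varepsilon'),\tag{H}
$$

$$
d(a+_pa',\,b+_pb')\le p\varepsilon+(1-p)\varepsilon'.\tag{K}
$$

Here $\varepsilon,\varepsilon'$ range over the finite values that distances may take. These structures are the models of the quantitative equational theory $\mathtt{QTh}_{CS}$ of [MV20], in the sense of [MPP16]. With nonexpansive homomorphisms they form the category $\mathbf{QA}(\mathtt{QTh}_{CS})$.

**Theorem 1** (Mio and Vignudelli [MV20]). *The triple $(\hat C,\eta,\mu)$, with $\hat Cf=Cf$, is a monad on $\mathbf{Met}$. Its Eilenberg–Moore category $\mathbf{EM}(\hat C)$ is isomorphic to $\mathbf{QA}(\mathtt{QTh}_{CS})$, by an isomorphism that leaves the underlying metric spaces and maps unchanged.*

## 2. Previous work and what is new

Mardare, Panangaden and Plotkin [MPP16] identified the free quantitative semilattices and the free quantitative convex algebras. Bonchi, Sokolova and Vignudelli [BSV19, BSV20] presented the monad $C$ on sets, as follows.

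**Proposition 2** (the set-level presentation).

1. *With $S\oplus T=\operatorname{conv}(S\cup T)$ and $S+_pT=\{\Delta+_p\Theta:\Delta\in S,\ \Theta\in T\}$, the set $CX$ is a convex semilattice generated by $\eta(X)$.*
2. *For every map $f$ from $X$ to a convex semilattice $A$, there is a unique homomorphism $f^\sharp:CX\to A$ with $f^\sharp\eta=f$.*
3. *We have $Cg=(\eta g)^\sharp$ for every map $g$, and $\mu=(\mathrm{id}_{CX})^\sharp$.*
4. *The assignment $A\mapsto(A,\mathrm{id}_A^\sharp)$, acting as the identity on maps, is an isomorphism from the category of convex semilattices to $\mathbf{EM}(C)$.*

This proposition involves no distances, and it is also the starting point of [MV20]. Appendix A gives a short proof.

The only proof of Theorem 1 that I know is the original one, which recent papers still cite for the result [Mio25, MR26, WSNKF25]. Its metric content consists of three separate arguments.

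* **The multiplication is nonexpansive.** This uses convexity of $K$, a sup–inf calculation giving convexity of $\hat d$, nonexpansiveness of $\operatorname{wms}$, two lemmas on the Hausdorff lifting, and the hyperspace monad of compact sets.
* **Eilenberg–Moore algebras are models.** This uses nonexpansiveness of the convex hull map and of two pairing maps.
* **Models are Eilenberg–Moore algebras.** This uses unique bases, normal forms, optimal couplings, nearest points, and two layers of derivations in quantitative equational logic.

Later general theory [MSV24] gives strict monadicity for quantitative theories, and shows that every monad lifting of a finitary set monad has some presentation. Those results leave the task of showing that $\hat d$ is the distance determined by (H) and (K).

**What is new** is a proof that replaces the three arguments by one short lemma, Lemma 4, resting on a coupling formula, Lemma 3. We make no calculation with $\mu$ or $\operatorname{wms}$ in the metric part. We need no unique bases, attained infima, hyperspace monad or formal derivations. No result of [MV20] or [MSV24] is used.

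Several ingredients have precedents. Liftings defined by couplings and an evaluation map on distances come from Hofmann [Hof07] and from Baldan, Bonchi, Kerstan and König [BBKK18]. Lemma 3 is the finitely generated version of a formula of Wild and Schröder [WS22, Example 6.8(3)]. We prove it by choosing a partner for each generator, as is also done in [MV20]. For convex algebras alone, combining couplings is a standard step [MPP16, Mio25]. The simplification comes from treating couplings of whole convex sets as elements of a free algebra, and arguing by induction on them.

## 3. The proof

Throughout, $*$ stands for any one of the operations $\oplus$ and $+_p$.

### Distances form a convex semilattice

On $V=[0,\infty]$ put

$$
r\oplus s=\max(r,s),\qquad r+_ps=pr+(1-p)s.
$$

These operations are monotone and make $V$ a convex semilattice. Conditions (H) and (K) then say exactly that

$$
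d(a*a',\,b*b')\ \le\ d(a,b)*d(a',b')\qquad\text{for every operation } *.\tag{Q}
$$

Indeed, (Q) gives (H) and (K) by monotonicity. Conversely, take $\varepsilon=d(a,b)$ and $\varepsilon'=d(a',b')$ if both are finite. Otherwise the right side of (Q) is $\infty$.

Since $r*s\le\max(r,s)$, condition (Q) also makes the operations nonexpansive. So *a quantitative convex semilattice is a convex semilattice with a metric satisfying* (Q).

### Couplings form a convex semilattice

Fix a metric space $(X,d)$, and let $\pi_1,\pi_2:X\times X\to X$ be the projections. Define the marginals and the cost of $W\in C(X\times X)$ by

$$
W_i=C\pi_i(W)=\{\omega_i:\omega\in W\},\qquad c(W)=\sup_{\omega\in W}\langle\omega,d\rangle .
$$

Call $W$ a *coupling* of $W_1$ and $W_2$. For example, the generator $\eta(x,y)$ is a coupling of $\eta x$ and $\eta y$, of cost $d(x,y)$.

Marginals and cost are homomorphisms:

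$$
(W*W')_i=W_i*W'_i,\qquad c(W*W')=c(W)*c(W').\tag{1}
$$

The first identity is Proposition 2(3). The second holds because $\omega\mapsto\langle\omega,d\rangle$ preserves convex combinations. Thus passing to a convex hull does not raise the supremum, which settles $\oplus$. In $W+_pW'$ the two summands are chosen independently, which settles $+_p$.

**Lemma 3.** *For $S,T\in CX$,*

$$
\hat d(S,T)=\inf\{c(W): W\text{ is a coupling of }S\text{ and }T\}.
$$

*Proof.* Let $W$ be a coupling of $S$ and $T$. Each $\Delta\in S$ equals $\omega_1$ for some $\omega\in W$. Then $\omega_2\in T$ and $K(\Delta,\omega_2)\le c(W)$. The same argument applies to each $\Theta\in T$. Hence $\hat d(S,T)\le c(W)$.

Conversely, suppose $\hat d(S,T)<r$. Write $S=\operatorname{conv}F$ and $T=\operatorname{conv}G$ with $F,G$ finite. By the definitions of $\hat d$ and $K$, we can choose

* for each $\Delta\in F$, some $\omega$ of cost less than $r$ with $\omega_1=\Delta$ and $\omega_2\in T$;
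* for each $\Theta\in G$, some $\omega$ of cost less than $r$ with $\omega_1\in S$ and $\omega_2=\Theta$.

Let $W$ be the convex hull of these finitely many distributions. Then $c(W)\le r$. The set $W_1$ is the convex hull of a subset of $S$ containing $F$, so $W_1=S$. Likewise $W_2=T$. ∎

### The free algebra

**Lemma 4.** *Let $(X,d)$ be a metric space.*

*(a) The convex semilattice $(CX,\hat d)$ satisfies (Q), and $\eta:X\to CX$ is nonexpansive.*

*(b) If $(A,d_A)$ is a quantitative convex semilattice and $f:X\to A$ is nonexpansive, then $f^\sharp:CX\to A$ is nonexpansive.*

*Proof.* (a) Let $W$ be a coupling of $S,T$ and let $W'$ be a coupling of $S',T'$. By (1), $W*W'$ is a coupling of $S*S'$ and $T*T'$, of cost $c(W)*c(W')$. So Lemma 3 gives

$$
\hat d(S*S',\,T*T')\le c(W)*c(W').
$$

Both $\max$ and $+_p$ commute with infima in each argument. Taking the infimum over $W$ and $W'$ therefore gives (Q). The coupling $\eta(x,y)$ shows that $\hat d(\eta x,\eta y)\le d(x,y)$.

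(b) By Lemma 3, it suffices to show that every $W\in C(X\times X)$ satisfies

$$
d_A(f^\sharp W_1,\,f^\sharp W_2)\le c(W).\tag{2}
$$

For a generator $W=\eta(x,y)$, this says $d_A(fx,fy)\le d(x,y)$, which is the hypothesis. If $W$ and $W'$ satisfy (2), then so does $W*W'$, by (1) and (Q):

$$
\begin{aligned}
d_A\big(f^\sharp((W*W')_1),\,f^\sharp((W*W')_2)\big)
&=d_A\big(f^\sharp W_1*f^\sharp W'_1,\ f^\sharp W_2*f^\sharp W'_2\big)\\
&\le d_A(f^\sharp W_1,f^\sharp W_2)*d_A(f^\sharp W'_1,f^\sharp W'_2)\\
&\le c(W)*c(W')\;=\;c(W*W').
\end{aligned}
$$

The elements $\eta(x,y)$ generate $C(X\times X)$, so (2) holds for all $W$. ∎

### Proof of Theorem 1

By Lemma 4(a), $\eta$ is nonexpansive and every $\hat CX$ is a quantitative convex semilattice. By Lemma 4(b), $\mu=(\mathrm{id}_{CX})^\sharp$ is nonexpansive, and so is $Cg=(\eta g)^\sharp$ for every nonexpansive $g$. Functoriality, naturality and the monad laws are equalities of functions that already hold for $C$. Hence $\hat C$ is a monad on $\mathbf{Met}$.

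A $\hat C$-algebra is a $C$-algebra with a metric that makes its structure map nonexpansive. By Proposition 2(4), this is the same as a convex semilattice $A$ with a metric $d$ for which

$$
\alpha=\mathrm{id}_A^\sharp:(CA,\hat d)\to(A,d)
$$

is nonexpansive. Under this identification, the morphisms of $\hat C$-algebras are exactly the nonexpansive homomorphisms. It remains to show that $\alpha$ is nonexpansive if and only if $(A,d)$ satisfies (Q).

If (Q) holds, apply Lemma 4(b) to $\mathrm{id}_A$. Conversely, suppose $\alpha$ is nonexpansive. Since $a*a'=\alpha(\eta a*\eta a')$, Lemma 4(a) gives

$$
\begin{aligned}
d(a*a',\,b*b')&\le\hat d(\eta a*\eta a',\ \eta b*\eta b')\\
&\le\hat d(\eta a,\eta b)*\hat d(\eta a',\eta b')\\
&\le d(a,b)*d(a',b').
\end{aligned}
$$

This is (Q). ∎

Lemma 4 and Proposition 2(2) also give the corollary stated in [MV20]: $\hat C(X,d)$ is the free quantitative convex semilattice on $(X,d)$.

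**Remark.** This section never uses the metric axioms. So Theorem 1 also holds for sets with an arbitrary function $d:X\times X\to[0,\infty]$, provided the convex semilattice laws are read as actual equalities.

## Appendix A. Proof of Proposition 2

We follow the free-algebra route of [BSV19]. Defining the extension $f^\sharp$ as a supremum makes it independent of any choice of generators. We use two classical facts.

* **(F1)** $DX$ is the free convex algebra on $X$. That is, for each map $f$ from $X$ to a convex algebra $A$, there is a unique map $\bar f:DX\to A$ that preserves every $+_p$ and satisfies $\bar f(\delta_x)=f(x)$ [Neu70, Jac10].
* **(F2)** For a variety of finitary algebras, the comparison functor to the Eilenberg–Moore category of its free-algebra monad on sets is an isomorphism [ML98, §VI.8, Theorem 1].

**Part 1.** For nonempty $F,G\subseteq DX$, with $F+_pG$ defined elementwise, we have

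$$
\operatorname{conv}F\oplus\operatorname{conv}G=\operatorname{conv}(F\cup G),\qquad
\operatorname{conv}F+_p\operatorname{conv}G=\operatorname{conv}(F+_pG).\tag{3}
$$

The first identity is clear. In the second, the left side is convex and contains $F+_pG$. It lies in the right side because, for probability weights $a_i$ and $b_j$,

$$
\Big(\sum_i a_i\Delta_i\Big)+_p\Big(\sum_j b_j\Theta_j\Big)=\sum_{i,j}a_ib_j\,(\Delta_i+_p\Theta_j).
$$

So $CX$ is closed under the operations.

The semilattice laws are clear. The commutative and associative laws for $+_p$ hold elementwise, and $S+_pS=S$ holds by convexity. By (3), both sides of (D), evaluated at $S,T,U$, equal $\operatorname{conv}(S+_p(T\cup U))$.

Every singleton $\{\Delta\}$ is built from elements $\eta x$ using the operations $+_p$, and $\operatorname{conv}F=\bigoplus_{\Delta\in F}\{\Delta\}$ for finite $F$. So $\eta(X)$ generates $CX$.

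**Part 2.** Uniqueness follows from Part 1. For existence, order $A$ by $a\le b\iff a\oplus b=b$, so that $\oplus$ is the join. By (D) and the commutative law, $+_p$ distributes over $\oplus$ in both arguments, and is therefore monotone. In particular,

$$
a,b\le u\quad\Longrightarrow\quad a+_pb\le u+_pu=u .
$$

Take $\bar f$ from (F1). The implication shows that $\{\Delta:\bar f(\Delta)\le u\}$ is convex for every $u\in A$. So $\bar f(F)$ and $\bar f(\operatorname{conv}F)$ have the same upper bounds. Consequently the supremum

$$
f^\sharp(S):=\sup_{\Delta\in S}\bar f(\Delta)
$$

exists, and it equals $\bigoplus_{\Delta\in F}\bar f(\Delta)$ for every finite $F$ with $S=\operatorname{conv}F$.

Clearly $f^\sharp\eta=f$, and $f^\sharp$ preserves $\oplus$ by (3). For $S=\operatorname{conv}F$ and $T=\operatorname{conv}G$ with $F,G$ finite, (3) and distributivity give

$$
f^\sharp(S+_pT)=\bigoplus_{\Delta\in F,\ \Theta\in G}\big(\bar f(\Delta)+_p\bar f(\Theta)\big)=f^\sharp(S)+_pf^\sharp(T).
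$$

**Part 3.** The map $Dg$ preserves convex combinations, so $Cg$ is a homomorphism. Since $Cg\circ\eta=\eta g$, we get $Cg=(\eta g)^\sharp$.

Now take $A=CX$ and $f=\mathrm{id}$. The order on $A$ is inclusion, and $\bar f(\Phi)=\operatorname{wms}(\Phi)$ by induction on the size of the support of $\Phi$. By Part 2, the set $f^\sharp(\mathcal S)$ contains $\operatorname{wms}(\Phi)$ for every $\Phi\in\mathcal S$, and it is the convex hull of the union of finitely many of these sets. Thus

$$
\mu(\mathcal S)\subseteq f^\sharp(\mathcal S)\subseteq\operatorname{conv}\mu(\mathcal S).
$$

The set $\mu(\mathcal S)$ is convex, because $\mathcal S$ is convex and $\bar f(\Phi)+_p\bar f(\Psi)=\bar f(\Phi+_p\Psi)$. Hence $\mu=f^\sharp$.

**Part 4.** Parts 1–3 say that $(C,\eta,\mu)$ is the free-algebra monad of the variety of convex semilattices. Its comparison functor is $A\mapsto(A,\mathrm{id}_A^\sharp)$. Apply (F2). ∎

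## Appendix B. The distance $\hat d$ is a metric

Symmetry and $\hat d(S,S)=0$ are clear.

For the triangle inequality, suppose $\omega_2=\omega'_1=\Theta$. Consider the distribution $\omega(x,y)\,\omega'(y,z)/\Theta(y)$ on triples $(x,y,z)$ with $\Theta(y)>0$. Its $(x,z)$-marginal has marginals $\omega_1$ and $\omega'_2$, and has cost at most $\langle\omega,d\rangle+\langle\omega',d\rangle$. So $K$ satisfies the triangle inequality. Now if $\hat d(S,T)<r$ and $\hat d(T,U)<s$, every point of $S$ is within $r+s$ of a point of $U$, and conversely. Hence $\hat d(S,U)\le r+s$.

For separation, fix $S,T\in CX$ and a finite set $Y\subseteq X$ containing the supports of all their members. Choose a real $m>0$ with $m\le d(x,y)$ for all distinct $x,y\in Y$. A distribution with marginals $\Delta\in S$ and $\Theta\in T$ has mass at least $\|\Delta-\Theta\|_\infty$ off the diagonal, so

$$
K(\Delta,\Theta)\ge m\,\|\Delta-\Theta\|_\infty .
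$$

If $\hat d(S,T)=0$, then $S$ and $T$ have the same closure in $\mathbb R^Y$. Both are polytopes, hence closed, so $S=T$.

Finally, product distributions show that $\hat d(S,T)\le\max_{x,y\in Y}d(x,y)$. So $\hat d$ is finite-valued, or bounded by $1$, whenever $d$ is. ∎
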